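\documentclass[letterpaper, 11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diam}{diam}

\newcommand{\pberk}{\mathbf{P}^1}
\newcommand{\aberk}{\mathbf{A}^1}
\newcommand{\hberk}{\mathbf{H}^1}
\newcommand{\zetaG}{\zeta_{\mathrm{G}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title[A Short Proof of the Lower Bound for Lyapunov Exponents]{A Short Proof of the Lower Bound for non-Archimedean Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a rational map of degree $d\geq 2$ over a complete, algebraically closed, non-Archimedean field of characteristic $0$. Jacobs bounded the Lyapunov exponent $L(\phi)$ from below in terms of $d$ and a Lipschitz constant of $\phi$, and work of Favre and Rivera-Letelier shows that the Lipschitz constant can be dropped. We give a one-page proof of the stronger bound, $L(\phi)\geq \min_{1\leq m\leq d}\log|m|$. It consists of a comparison of power series coefficients and a telescoping sum. The only dynamical input is the construction of the equilibrium measure from the preimages of the Gauss point.
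\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$, complete for a nontrivial non-Archimedean absolute value $|\cdot|$, and $\OO=\{z\in K: |z|\leq 1\}$. Logarithms are taken in any fixed base greater than $1$.

A rational map $\phi\in K(T)$ of degree $d\geq 2$ acts on the Berkovich projective line $\pberk$, where it has an equilibrium measure $\mu_\phi$ and a spherical derivative $\phi^\#$. Its Lyapunov exponent is
\[
L(\phi)=\int_{\pberk}\log[\phi^\#]_\zeta\, d\mu_\phi(\zeta)\ .
\]
The corresponding quantity over $\CC$ is at least $\frac12\log d$. Over $K$ it may be negative, since integers may have small absolute value: for instance, $L(T^d)=\log|d|$. The purpose of this note is to give a short proof that the integers $1,\dots,d$ control how negative it can be. Put
\[
\lambda=\min_{1\leq m\leq d}|m|\in(0,1]\ ,\qquad \kappa=\log\lambda\ .
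\]

\begin{thm}\label{thm:main}
Every $\phi\in K(T)$ of degree $d\geq 2$ satisfies $L(\phi)\geq\kappa$.
\end{thm}

Lipschitz constants of rational maps are at least $1$, so this contains the main theorem of Jacobs \cite[Theorem 1]{Ja}:

\begin{cor}\label{cor:jacobs}
Let $\phi\in K(T)$ have degree $d\geq 2$. For $\gamma\in\PGL_2(K)$, write $\mathcal{L}_{\phi^\gamma}$ for the Lipschitz constant of $\phi^\gamma=\gamma^{-1}\circ\phi\circ\gamma$ on $\PP^1(K)$, in the spherical metric. Then
\[
L(\phi)\geq\kappa-(d+1)\inf_{\gamma\in\PGL_2(K)}\log\mathcal{L}_{\phi^\gamma}\ .
\]
\end{cor}

The inequality in Theorem~\ref{thm:main} is known; only the proof is offered as new. Jacobs obtained it when the Julia set lies in $\hberk=\pberk\setminus\PP^1(K)$ and the logarithm of the diameter is $\mu_\phi$-integrable \cite[Theorem 2]{Ja}. Nie \cite{Nie} studied general invariant measures of polynomials by adapting an argument of Przytycki. In residue characteristic $0$, the bound $L(\phi)\geq 0$ can be deduced from approximations of $L(\phi)$ by multipliers of cycles \cite{Ok, GOV}, together with the control of attracting cycles in \cite{BIJL}. Favre and Rivera-Letelier \cite[Corollaire 3.7]{FRL2} proved the bound for every ergodic measure not supported on an attracting cycle (see also the introduction of \cite{RL}). Their proof uses ergodicity to separate measures carried by $\hberk$ from measures carried by $\PP^1(K)$, and analyzes the two cases by different means. Their result is more general than Theorem~\ref{thm:main}, and we do not recover it for measures other than $\mu_\phi$.

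We take from \cite{Ja} the idea of integrating a distortion inequality against the normalized pullbacks $\nu_n$ of the Gauss point. That inequality, Lemma~\ref{lem:distortion} below, is \cite[Lemma 5]{Ja}, where it is derived from an estimate of Benedetto, Ingram, Jones and Levy \cite[Lemma 3.3]{BIJL}; we prove it directly. The comparison of $\log\phi^\#$ with the coboundary of the logarithm of the \emph{spherical} diameter is central to \cite[Section 3]{FRL2}. Two observations then shorten the argument.
\begin{enumerate}
\item Each integration produces an error term, which is estimated in \cite[Proposition 2]{Ja} by means of Laplacians and branching measures on finite trees. No estimate is needed. When summed over $n$ the errors telescope, and what remains has the favorable sign because spherical diameters are at most $1$.
\item The passage from $\nu_n$ to $\mu_\phi$ is made in \cite{Ja} with an equidistribution theorem for functions with logarithmic singularities. A lower bound requires only the upper semicontinuity of $\log\phi^\#$.
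\end{enumerate}
Once $\mu_\phi$ has been constructed, the proof uses no potential theory, no ergodic theory, and no information about periodic points or the Julia set. It has no case distinctions, and it does not need the invariance of $L(\phi)$ under conjugation.

\subsection{Outline}
Section~\ref{sect:background} fixes notation and states the standard facts that we use. The whole proof is in Section~\ref{sect:proof}.

\section{Background and Notation}\label{sect:background}

\subsection{The Berkovich Projective Line}
We refer to \cite[Chapters 1 and 2]{BR} for this material. The affine line $\aberk$ consists of the multiplicative seminorms $[\cdot]_\zeta$ on $K[T]$ extending $|\cdot|$, with the weakest topology making each $\zeta\mapsto[f]_\zeta$ continuous. The compact space $\pberk$ is $\aberk\cup\{\infty\}$.

For a polynomial $F$, let $\|F\|$ be the largest absolute value of its coefficients. A closed disc $D\subseteq K$ of radius $r\in|K^\times|$ determines a point $\zeta$ of type II by
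\[
[f]_\zeta=\|f(a+ut)\|\qquad (f\in K[T])\ ,
\]
where $t$ is a variable, and $a\in D$ and $u\in K$ with $|u|=r$ may be chosen freely. This norm extends multiplicatively to $K(T)$. We write $\diam_\infty(\zeta)=r$. Since $[T-b]_\zeta=\max(r,|a-b|)$,
\begin{equation}\label{eq:diam}
\diam_\infty(\zeta)\leq[T-b]_\zeta\qquad\text{for all } b\in K\ .
\end{equation}
The Gauss point $\zetaG$ is the point given by $D=\OO$. Images and preimages of type II points under $\phi$ are of type II, and $[f]_{\phi(\zeta)}=[f\circ\phi]_\zeta$ at such points.

\subsection{Spherical Derivatives and Spherical Diameters}
The spherical metric on $\PP^1(K)$ is given for $z,w\in K$ by $|z-w|/\big(\max(1,|z|)\max(1,|w|)\big)$. It is bounded by $1$, and $0$ and $\infty$ are at distance $1$. The derivative $\phi^\#$ of $\phi$ in this metric extends to a continuous function $\pberk\to[0,\infty)$. Indeed, if $\phi=P/Q$ in lowest terms, the extension is
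\[
[\phi^\#]_\zeta=[P'Q-PQ']_\zeta\,\frac{\max(1,[T]_\zeta)^2}{\max([P]_\zeta,[Q]_\zeta)^2}
\]
on $\aberk$, and the same formula for $\phi(1/T)$ applies near $\infty$. In particular $\log[\phi^\#]$ is bounded above, so $L(\phi)$ is well defined in $[-\infty,\infty)$. At a point of type II the formula reads
\begin{equation}\label{eq:sharp}
[\phi^\#]_\zeta=[\phi']_\zeta\,\frac{\max(1,[T]_\zeta)^2}{\max(1,[T]_{\phi(\zeta)})^2}\ .
\end{equation}
For $\zeta$ of type II, the logarithm of its spherical diameter is the real number
\[
h(\zeta)=\log\frac{\diam_\infty(\zeta)}{\max(1,[T]_\zeta)^2}\ .
\]
We have $h(\zetaG)=0$, and \eqref{eq:diam} with $b=0$ shows that $h\leq 0$.

\subsection{The Equilibrium Measure}
Every point of $\pberk$ has $d$ preimages under $\phi$, counted with multiplicity \cite[Chapter 9]{BR}. Write $[\xi]$ for the Dirac mass at $\xi$, and $\phi^*[\xi]$ for the sum of the Dirac masses at these $d$ preimages. Set
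\[
\nu_0=[\zetaG]\ ,\qquad \nu_n=\tfrac1d\,\phi^*\nu_{n-1}\quad(n\geq1)\ .
\]
Each $\nu_n$ is a probability measure supported on finitely many points of type II, and $\phi_*\nu_n=\nu_{n-1}$. The equilibrium measure is constructed as the weak limit of this sequence (\cite[Proposition-D\'efinition 3.1]{FRL1}; see also \cite[Chapter 10]{BR}). That is, $\mu_\phi$ is the Radon probability measure such that
\begin{equation}\label{eq:mu}
\int g\,d\nu_n\longrightarrow\int g\,d\mu_\phi\qquad\text{for every continuous } g:\pberk\to\mathbb{R}\ .
\end{equation}

\section{Lower Bound on $L(\phi)$}\label{sect:proof}

\subsection{Distortion}

\begin{lemma}\label{lem:distortion}
At every point $\zeta$ of type II,
\begin{equation}\label{eq:distortion}
\log[\phi^\#]_\zeta\geq\kappa+h(\phi(\zeta))-h(\zeta)\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ correspond to a disc $D$ of radius $r=|u|$. By \eqref{eq:sharp}, we must show that
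\[
\lambda\,\diam_\infty(\phi(\zeta))\leq r\,[\phi']_\zeta\ .
\]
The residue field of $K$ is infinite, so $D$ contains infinitely many disjoint open discs of radius $r$. Hence we can pick $a\in D$ with $|a-\beta|\geq r$ for every root $\beta$ of $Q$. Then
\[
G(t):=\frac{Q(a+ut)}{Q(a)}=\prod_\beta\Big(1+\frac{ut}{a-\beta}\Big)\in 1+t\OO[t]\ ,
\]
so $\|G\|=1$ and $G$ is invertible in $\OO[[t]]$. Write
\[
\phi(a+ut)-\phi(a)=\frac{F(t)}{G(t)}=\sum_{m\geq1}c_mt^m\ ,
\]
where $F$ is a polynomial of degree at most $d$. Differentiating, with $W=F'G-FG'$, gives
\[
u\,\phi'(a+ut)=\frac{W(t)}{G(t)^2}=\sum_{m\geq1}mc_mt^{m-1}\ .
\]
As $G^{-2}\in\OO[[t]]$, the second identity yields $|mc_m|\leq\|W\|=r[\phi']_\zeta$ for every $m$. As $F=G\sum c_mt^m$ has degree at most $d$, each of its coefficients is an $\OO$-linear combination of $c_1,\dots,c_d$. Combining these facts with \eqref{eq:diam},
\[
\diam_\infty(\phi(\zeta))\leq[\phi-\phi(a)]_\zeta=\|F\|\leq\max_{1\leq m\leq d}|c_m|\leq\lambda^{-1}r\,[\phi']_\zeta\ .\qedhere
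\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $h_n=\int h\,d\nu_n$. This is a finite sum, with $h_0=0$ and $h_n\leq0$. Fix $\epsilon>0$ and let $g_\epsilon(\zeta)=\log([\phi^\#]_\zeta+\epsilon)$, a continuous real-valued function on $\pberk$ that dominates $\log[\phi^\#]$. Integrating \eqref{eq:distortion} against $\nu_n$ and using $\phi_*\nu_n=\nu_{n-1}$, we get
\[
\int g_\epsilon\,d\nu_n\geq\kappa+h_{n-1}-h_n\qquad(n\geq1)\ .
\]
Averaging over $n=1,\dots,N$ gives
\[
\frac1N\sum_{n=1}^N\int g_\epsilon\,d\nu_n\geq\kappa+\frac{h_0-h_N}{N}\geq\kappa\ .
\]
By \eqref{eq:mu}, the left side tends to $\int g_\epsilon\,d\mu_\phi$ as $N\to\infty$, so $\int g_\epsilon\,d\mu_\phi\geq\kappa$. As $\epsilon$ decreases to $0$, the functions $g_\epsilon$ decrease to $\log[\phi^\#]$, and monotone convergence gives $L(\phi)\geq\kappa$.
\end{proof}

\subsection{The Bound with the Lipschitz Constant}

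\begin{proof}[Proof of Corollary~\ref{cor:jacobs}]
Each $\phi^\gamma$ is surjective on $\PP^1(K)$. A preimage of $0$ and a preimage of $\infty$ are at spherical distance at most $1$, while their images are at distance $1$. Thus $\log\mathcal{L}_{\phi^\gamma}\geq0$ for every $\gamma$, and the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\noindent\emph{Example.} As observed in \cite{Ja}, the constant $\kappa$ is attained by suitable power maps. For $\phi(T)=T^d$ the Gauss point is its own only preimage, so $\mu_\phi=[\zetaG]$, and \eqref{eq:sharp} gives $L(\phi)=\log|d|$. This equals $\kappa$ for every $d$ if the residue characteristic is $0$. In residue characteristic $p$, it equals $\kappa$ when $d=jp^\ell$ with $1\leq j<p$.

\end{document}
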